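\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newcommand{\noun}[1]{\textsc{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lett}{\leq_{\mathrm{tt}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Morphisms and computable randomness]{The morphisms which stably preserve computable randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computable randomness is preserved by isomorphisms of computable probability spaces, but not by all morphisms. This paper determines exactly the morphisms $T$ for which $T\times\id$ preserves computable randomness. The criterion, called promptness, holds point by point and involves only the speed at which the conditional probabilities of $T$ converge. At almost every point it is also equivalent to preservation relative to all oracles. For linear maps on Cantor space the factor $\id$ can be removed. In general it cannot, and no other condition on the same conditional probabilities characterizes preservation by $T$ alone.
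\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One expects an effective measure-preserving map to send random points to random points. For Martin-L\"of and Schnorr randomness this is so. Computable randomness is more delicate. Brattka, Miller and Nies \cite{BMN} proved that it survives a change of base. Rute \cite{Rute} defined it on all computable probability spaces and proved that every isomorphism preserves it. He also showed, as did Bienvenu and Porter \cite{BP}, that some morphisms (almost-everywhere computable, measure-preserving maps) do not. By a theorem of Petrovi\'c \cite{Pet}, the only sequences which remain computably random under all endomorphisms of the fair-coin space are the Martin-L\"of random ones.

That settles which points survive all maps, and leaves the question of which maps preserve all points. In later work \cite{Rute2}, Rute extended the isomorphism theorem to injective Schnorr layerwise computable maps, and announced that it is enough for a map to have computable conditional probabilities. These conditions are sufficient, but they are not necessary.

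Here I give a condition which is both necessary and sufficient for \emph{stable} preservation, that is, for preservation by the product of $T$ with the identity on the fair-coin space. Let $p_x(n,s)$ be the conditional probability of the first $n$ bits of $x$ given the first $s$ bits of $T(x)$. Call $T$ \emph{prompt} at $x$ if
\[
\sup_N\ \prod_{n<N}\frac{p_x(n,h(n+1))}{p_x(n,h(n))}<\infty
\]
for some computable increasing function $h$. Informally, $h(n)$ is a deadline for the first $n$ bits of $x$, and $T(x)$ reveals only a bounded amount of overdue information. The main theorem says that for every morphism $T$ of computable probability spaces and every computably random $x$,
\begin{quote}
\emph{$T$ is prompt at $x$ if and only if $(T(x),w)$ is computably random whenever $(x,w)$ is.}
\end{quote}

Section~\ref{sec:background} collects the facts about computable randomness that will be used.

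Section~\ref{sec:prompt} states the main theorem (Theorem~\ref{thm:main}), which includes a second criterion in terms of computable kernels, and proves that promptness is sufficient. Isomorphisms and maps with computable conditional probabilities are prompt at all computably random points, so the theorem covers the earlier conditions.

Section~\ref{sec:betting} proves that promptness is necessary.

Section~\ref{sec:oracles} replaces the extra coordinate by an oracle. At almost every point, promptness is equivalent to preservation relative to every oracle.

Section~\ref{sec:plain} removes the extra coordinate altogether. For linear maps on Cantor space the criterion remains exact. For instance, selecting bits along a computable injection preserves computable randomness just when the range is computable. For arbitrary morphisms I do not characterize unstabilized preservation, but I show that the numbers $p_x(n,s)$ cannot do so. I also show that both forms of preservation are $\Pi^1_1$-complete. Thus no arithmetical condition, such as computability of conditional probabilities, is equivalent to either.

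Section~\ref{sec:further} lists some questions.

\section{Computable randomness on computable probability spaces}\label{sec:background}

Terminology follows \cite{Rute}. Measures are finite Borel measures, and $\lambda$ is the fair-coin measure on $2^\omega$. A \noun{rectangle} in a finite power of $2^\omega$ is a product of cylinders, and $\pi(\sigma,\tau)$ abbreviates $\pi([\sigma]\times[\tau])$. A \noun{morphism} is an a.e.\ computable measure-preserving map, and an \noun{isomorphism} is a morphism with an a.e.\ inverse which is also a morphism.

Write $\CR_\rho$ for the set of computably random points of a computable probability measure $\rho$, and $\CR^A_\rho$ for its relativization to $A$. On $2^\omega$, we have $\xi\in\CR_\rho$ when $\xi$ is in the support of $\rho$ and $\pi(\xi\res n)/\rho(\xi\res n)$ is bounded for each computable measure $\pi$. On any space, a \noun{test} for $\rho$ is a pair $(g,\pi)$, where $g\geq0$ is lower semicomputable, $\pi$ is a computable measure, and $\int_E g\,d\rho\leq\pi(E)$ for all Borel $E$.

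\begin{thm}[{Rute \cite[5.6, 5.8, 7.9, 7.11]{Rute}}]\label{thm:rute}
The following hold for computable probability spaces, also relative to any oracle.
\begin{enumerate}
\item $\xi\in\CR_\rho$ if and only if $g(\xi)<\infty$ for all tests $(g,\pi)$.
\item Isomorphisms preserve computable randomness.
\item The map taking a point to its name in a cell decomposition is an isomorphism onto $2^\omega$ with a computable measure.
\item Martin-L\"of randomness implies computable randomness, which implies Schnorr randomness.
\end{enumerate}
\end{thm}

In the next two lemmas $\rho$ is a computable probability measure on a finite power of $2^\omega$. A \noun{computable chain} about $\xi$ is a sequence of rectangles containing $\xi$ in which the length of each defining string is a computable, nondecreasing, unbounded function of the index.

\begin{lem}\label{lem:rect}\leavevmode
\begin{enumerate}
\item If $\xi\in\CR_\rho$, then $\xi$ is in the support of $\rho$, and $\pi(R_n)/\rho(R_n)$ is bounded for every computable measure $\pi$ and computable chain $(R_n)$ about $\xi$.
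\item If $\xi\notin\CR_\rho$ is in the support of $\rho$, then there is a computable measure $\pi$ such that $\pi(R_n)/\rho(R_n)\to\infty$ for every sequence of rectangles $R_n\ni\xi$ with diameters tending to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), list all the bit positions in a computable order which turns each $R_n$ into a cylinder of $2^\omega$. This rearrangement is an isomorphism. For (2), take a test with $g(\xi)=\infty$. Then $\pi(R_n)/\rho(R_n)\geq\inf_{R_n}g\to\infty$.
\end{proof}

\begin{lem}\label{lem:bad}
Suppose a finite family of rectangles is given computably for each $k$. Suppose some members are designated bad, where not being bad is c.e., and that the $\rho$-measures of the bad members of the $k$th family sum to at most $(k+1)2^{-k}$. Then each $\xi\in\CR_\rho$ lies in a bad rectangle for only finitely many $k$.
\end{lem}

\begin{proof}
Discard members which are not bad until the measures of the remaining ones sum to less than $(k+2)2^{-k}$. The unions of what remains form a Solovay test whose measures have a computable sum. A Schnorr random point lies in only finitely many of them \cite[Theorem~3.7]{Rute}.
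\end{proof}

\section{Computable randomness and prompt morphisms}\label{sec:prompt}

Fix a morphism $T\colon(\mathcal X,\mu)\to(\mathcal Y,\nu)$ of computable probability spaces. Choose a cell decomposition of each space and identify points with their names. By Theorem~\ref{thm:rute} we may thus take $\mathcal X=\mathcal Y=2^\omega$. Throughout, $y$ denotes $T(x)$. The \noun{joint measure}
\[
m(\sigma,\tau)=\mu([\sigma]\cap T^{-1}[\tau])
\]
is computable, and $x\mapsto(x,y)$ is an isomorphism from $\mu$ to $m$. Hence $x\in\CR_\mu$ exactly when $(x,y)\in\CR_m$. The same is true with an additional independent coordinate or with an oracle.

\begin{defn}
Suppose $(x,y)$ is in the support of $m$, as it is when $x\in\CR_\mu$. A \noun{schedule} is a computable, strictly increasing $h\colon\mathbb N\to\mathbb N$ with $h(0)=0$. Put
\[
p_x(n,s)=\frac{m(x\res n,y\res s)}{\nu(y\res s)},\qquad
L_h(x,N)=\prod_{n<N}\frac{p_x(n,h(n+1))}{p_x(n,h(n))}.
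\]
Say $T$ is \noun{prompt} at $x$ if $\sup_N L_h(x,N)<\infty$ for some schedule $h$.
\end{defn}

\begin{defn}
A \noun{computable kernel} is a total computable map $z\mapsto\kappa_z$ from $2^\omega$ to the probability measures on $2^\omega$. It determines the computable probability measure
\[
m_\kappa(\sigma,\tau)=\int_{[\tau]}\kappa_z(\sigma)\,d\nu(z).
\]
\end{defn}

\begin{thm}\label{thm:main}
For every $x\in\CR_\mu$, the following are equivalent.
\begin{enumerate}
\item $T$ is prompt at $x$.
\item $(x,y)\in\CR_{m_\kappa}$ for some computable kernel $\kappa$.
\item For every computable probability space $(\mathcal W,\theta)$ and every $w\in\mathcal W$, if $(x,w)\in\CR_{\mu\times\theta}$ then $(y,w)\in\CR_{\nu\times\theta}$.
\item For every $w\in2^\omega$, if $(x,w)\in\CR_{\mu\times\lambda}$ then $(y,w)\in\CR_{\nu\times\lambda}$.
\end{enumerate}
When these hold, $x\in\CR^A_\mu$ implies $y\in\CR^A_\nu$ for every oracle $A$. In particular, $y$ is computably random.
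\end{thm}

Condition (4) does not mention cells. So promptness at a computably random point is independent of the decompositions chosen.

Say that $T$ \noun{stably preserves} computable randomness if $T\times\id$ preserves it, where $\id$ is the identity of $(2^\omega,\lambda)$.

\begin{cor}\label{cor:stable}
A morphism stably preserves computable randomness if and only if it is prompt at every computably random point. These morphisms form the largest class which contains the identities, is closed under products, and consists of morphisms preserving computable randomness.
\end{cor}

\begin{proof}
If $(x,w)$ is computably random then so is $x$, because a test $(g,\pi)$ for $\mu$ gives a test $(g,\pi\times\theta)$ for $\mu\times\theta$. The first claim now follows from the theorem. Closure under products follows by applying (3) to one factor at a time. Any class with the stated properties contains $T\times\id$ along with $T$, which gives maximality.
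\end{proof}

The next lemma will let us avoid dividing by the measures of null cells.

\begin{lem}\label{lem:lower}
If $x\in\CR_\mu$, there is $c>0$ such that $m(x\res n,y\res s)\geq c\,4^{-n-s}$ for all $n,s$. In particular, $8^{-n}/\mu(x\res n)\to0$.
\end{lem}

\begin{proof}
There are $(k+1)2^k$ rectangles $[\sigma]\times[\tau]$ with $|\sigma|+|\tau|=k$. Designate as bad those with $m(\sigma,\tau)\leq4^{-k}$, and apply Lemma~\ref{lem:bad}. The finitely many bad rectangles about $(x,y)$ have positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except that (4) implies (1)]
(1) implies (2): Let $h$ witness promptness, and put $\delta(\sigma,\tau)=8^{-|\sigma|-|\tau|}$. Define a computable kernel by giving the empty string mass $1$ and setting
\[
\kappa_z(\sigma i)=\kappa_z(\sigma)\,\frac{m(\sigma i,\tau)+\delta(\sigma,\tau)}{m(\sigma,\tau)+2\delta(\sigma,\tau)},
\qquad\text{where }\tau=z\res h(|\sigma|+1).
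\]
When $z=y$ and $\sigma i=x\res(n+1)$, Lemma~\ref{lem:lower} shows that this fraction is at least
\[
(1+2^{1-n}/c)^{-1}\,\frac{p_x(n+1,h(n+1))}{p_x(n,h(n+1))}.
\]
Multiply over $n<N$ and use $p_x(0,0)=1$. For some $c'>0$ independent of $N$ we get $\kappa_y(x\res N)\geq c'p_x(N,h(N))/L_h(x,N)$. The value $\kappa_z(x\res N)$ depends only on $z\res h(N)$. So on the computable chain $R_N=[x\res N]\times[y\res h(N)]$,
\[
m_\kappa(R_N)\geq c'\,m(R_N)/L_h(x,N).
\]
Since $(x,y)\in\CR_m$ and $L_h(x,N)$ is bounded, $\pi(R_N)/m_\kappa(R_N)$ is bounded for every computable $\pi$. Lemma~\ref{lem:rect}(2) gives $(x,y)\in\CR_{m_\kappa}$.

(2) implies (3): We may take $\mathcal W=2^\omega$. Suppose $(x,w)\in\CR_{\mu\times\theta}$, but $(g,\pi)$ is a test for $\nu\times\theta$ with $g(y,w)=\infty$. Define the computable measure
\[
\pi'(\sigma,\tau,v)=\int_{[\tau]\times[v]}\kappa_z(\sigma)\,d\pi(z,w').
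\]
Let $g_n$ be the infimum of $g$ on $[y\res n]\times[w\res n]$, so $g_n\to\infty$. By (2) and Lemma~\ref{lem:rect}(1), $m(x\res n,y\res n)\leq C\,m_\kappa(x\res n,y\res n)$ for a constant $C$. Hence
\[
\pi'(x\res n,y\res n,w\res n)\geq g_n\,m_\kappa(x\res n,y\res n)\,\theta(w\res n)
\geq\frac{g_n}{C}\,m(x\res n,y\res n)\,\theta(w\res n).
\]
This contradicts $(x,y,w)\in\CR_{m\times\theta}$. The same calculation, with an $A$-computable test and no coordinate $w$, proves the statement about oracles.

(3) implies (4): This is a special case.
\end{proof}

Let $f_\sigma$ be the density of $m(\sigma,\cdot)$ with respect to $\nu$. Say $T$ has \noun{computable conditional probabilities} if $f_\sigma$ is $L^1(\nu)$-computable uniformly in $\sigma$. Isomorphisms have this property, since for them $f_\sigma=\mathbf 1_{[\sigma]}\circ T^{-1}$. The following recovers the sufficient condition announced in \cite[Section~1.1]{Rute2}.

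\begin{prop}
If $T$ has computable conditional probabilities, then $T$ is prompt at every $x\in\CR_\mu$.
\end{prop}

\begin{proof}
Let $\mathbb E_s$ be conditional expectation on the first $s$ bits, with respect to $\nu$. It is an $L^1$-contraction which fixes every function of those bits. So from step-function approximations to the $f_\sigma$ we can compute a schedule with
\[
\sum_{|\sigma|=n}\|\mathbb E_{h(n)}f_\sigma-\mathbb E_{h(n+1)}f_\sigma\|_1\leq4^{-n}.
\]
For $|\sigma|=n$, $|\tau|=h(n+1)$ and $\tau'=\tau\res h(n)$, let $m^*(\sigma,\tau)=m(\sigma,\tau')\nu(\tau)/\nu(\tau')$, or $0$ if $\nu(\tau')=0$. This is computable, as it lies between $0$ and $\nu(\tau')$. The displayed sum equals $\sum_{\sigma,\tau}|m^*-m|(\sigma,\tau)$. Thus the rectangles with $|m^*-m|\geq2^{-n}m$ have total $m$-measure at most $2^{-n}$. By Lemma~\ref{lem:bad}, the ratio $p_x(n,h(n))/p_x(n,h(n+1))$ is within $2^{-n}$ of $1$ for all large $n$. So $L_h(x,N)$ is bounded.
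\end{proof}

\section{Betting with an independent coordinate}\label{sec:betting}

This section finishes the proof of Theorem~\ref{thm:main}. Suppose $T$ is not prompt at $x$. A gambler who is told $x\res n$ at time $h(n)$ can multiply her capital by about $L_h(x,N)$ while betting on $y$. We will pass her this information in coded form through $w$, changing the code from time to time so that $(x,w)$ stays computably random. The difficulty is that $x$ is fixed in advance. A martingale may wait until a piece of $w$ has been chosen, and then make its gains on later bits of $x$. Lemma~\ref{lem:restart} shows that it cannot do this every time.

An \noun{$n$-table} is a function $D\colon2^l\to2^n$ for some $l$, and $D(w)$ means $D(w\res l)$. Recall that $x\lett w$ if there is a computable sequence of $n$-tables $D_n$ with $D_n(w)=x\res n$.

\begin{lem}[The gambler]\label{lem:gambler}
Let $\delta(\sigma,\tau)$ be computable and strictly positive. There are probability measures $Q^w$ on $\mathcal Y$, for $w\in2^\omega$, such that $Q^w(\tau)$ is a computable function of $\tau$ and $w\res|\tau|$, and such that the following holds. Suppose that for some $C$,
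\begin{equation}\label{eq:delta}
\delta(x\res n,y\res s)\leq C\,2^{-s}\,m(x\res n,y\res s)\qquad\text{for all }n,s.
\end{equation}
If $T$ is not prompt at $x$ and $x\lett w$, then $\sup_s Q^w(y\res s)/\nu(y\res s)=\infty$.
\end{lem}

Until Section~\ref{sec:plain} we take $\delta(\sigma,\tau)=8^{-|\sigma|-|\tau|}$. By Lemma~\ref{lem:lower}, \eqref{eq:delta} then holds for all $x\in\CR_\mu$.

\begin{proof}
For each program $e$, let $h_e(0)=0$ and let $D_{e,0}$ be the trivial table. For $n\geq1$, let $h_e(n)$ be the least $s>h_e(n-1)$ such that, on input $n$, the program outputs within $s$ steps an $n$-table $D_{e,n}$ with $l\leq s$. If there is no such $s$, let $h_e(n)=\infty$.

Given $\tau$ of length $s$, compute the largest $n$ with $h_e(n)\leq s$ and put $\sigma=D_{e,n}(w)$. Starting with mass $1$, define
\[
Q^w_e(\tau i)=Q^w_e(\tau)\,\frac{m(\sigma,\tau i)+\delta(\sigma,\tau)}{m(\sigma,\tau)+2\delta(\sigma,\tau)}.
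\]
This is defined for every $e$ and $w$, and $Q^w=\sum_e2^{-e-1}Q^w_e$ is computable in the required sense.

Now let the program $e$ witness $x\lett w$. Then $h=h_e$ is a schedule. With $c=\prod_s(1+2^{1-s}C)^{-1}>0$, inequality \eqref{eq:delta} gives
\[
Q^w_e(y\res h(N))\geq c\prod_{n<N}\frac{m(x\res n,y\res h(n+1))}{m(x\res n,y\res h(n))}
=c\,\nu(y\res h(N))\,L_h(x,N).
\]
As $T$ is not prompt at $x$, the last factor is unbounded.
\end{proof}

A \noun{semimeasure above $\sigma$} is a function $S\geq0$ on the strings $\alpha\succeq\sigma$ with $S(\alpha0)+S(\alpha1)\leq S(\alpha)$.

\begin{lem}[Restarting]\label{lem:restart}
Let $x\in\CR^B_\mu$. For each $\sigma$ let $S_\sigma$ be a semimeasure above $\sigma$, uniformly computable in $B$. Suppose $b$ is rational and
\[
\limsup_k\frac{S_{x\res k}(x\res k)}{\mu(x\res k)}<b.
\]
Then for infinitely many $k$ we have $S_{x\res k}(x\res n)\leq b\,\mu(x\res n)$ for all $n\geq k$.
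\end{lem}

\begin{proof}
Let $\widehat S_\sigma(\sigma)=S_\sigma(\sigma)$, $\widehat S_\sigma(\alpha1)=S_\sigma(\alpha1)$ and $\widehat S_\sigma(\alpha0)=\widehat S_\sigma(\alpha)-S_\sigma(\alpha1)$. Then
\[
M_\sigma(\alpha)=\widehat S_\sigma(\alpha)+8^{-|\sigma|}2^{|\sigma|-|\alpha|}
\]
is additive above $\sigma$, strictly positive, and at least $S_\sigma(\alpha)$. Suppose the conclusion fails. By Lemma~\ref{lem:lower} there are rationals $0<a<a'<b$ and a number $k_0$ such that for every $k\geq k_0$,
\[
M_{x\res k}(x\res k)<a\,\mu(x\res k),\qquad
M_{x\res k}(x\res n)>b\,\mu(x\res n)\ \text{ for some }n>k.
\]

Define a $B$-computable measure $\pi$ as follows. It agrees with $\lambda$ up to length $k_0$, and every string of length $k_0$ is a \emph{restart}. Above a restart $\sigma$, up to and including the next restarts, put $\pi(\alpha)=\pi(\sigma)M_\sigma(\alpha)/M_\sigma(\sigma)$. At each such $\alpha\succ\sigma$, wait until one of
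\[
M_\sigma(\alpha)>a'\mu(\alpha),\qquad M_\sigma(\alpha)<b\,\mu(\alpha)
\]
is verified. At least one is true, since $M_\sigma(\alpha)>0$. Make $\alpha$ a restart if the first is the one verified.

Along $x$ every restart is followed by another, and between the two the ratio $\pi/\mu$ grows by a factor greater than $a'/a$. This contradicts $x\in\CR^B_\mu$.
\end{proof}

Fix $x\in\CR_\mu$. For a computable measure $\pi$ on $\mathcal X\times2^\omega$ and a string $v$, put
\[
F_\pi(v)=\limsup_n\frac{2^{|v|}\pi(x\res n,v)}{\mu(x\res n)}.
\]
This is finite, because $\pi(\cdot,v)$ is a computable measure. As a function of $\pi$ it is monotone, subadditive and positively homogeneous.

\begin{lem}[Coding]\label{lem:coding}
If $F_\pi(u)<1$, then there is a sequence $z\succ u$ such that $x\lett z$ and $F_\pi(v)<1$ for infinitely many $v\prec z$.
\end{lem}

\begin{proof}
Write $P(\alpha,v)=2^{|v|}\pi(\alpha,v)$. This is additive in $\alpha$, and it is the average of $P(\alpha,v')$ over the extensions $v'$ of $v$ by $l$ bits. So if $\varepsilon>0$ and $l$ is large, at least two of these extensions have $P(\alpha,v')<P(\alpha,v)+\varepsilon$. Otherwise the average would be at least $(1-2^{-l})(P(\alpha,v)+\varepsilon)>P(\alpha,v)$.

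For each $\sigma$ define a code $\Gamma_\sigma$ on the strings $\alpha\succeq\sigma$. Let $\Gamma_\sigma(\sigma)=u$. Given $\Gamma_\sigma(\alpha)$, search for two distinct extensions $\Gamma_\sigma(\alpha0),\Gamma_\sigma(\alpha1)$ of it, of equal length, such that
\[
P(\alpha i,\Gamma_\sigma(\alpha i))<P(\alpha i,\Gamma_\sigma(\alpha))+8^{-|\alpha|}\qquad(i=0,1).
\]
The search halts by the previous paragraph. Since $2+6/8\leq3$, the function
\[
S_\sigma(\alpha)=P(\alpha,\Gamma_\sigma(\alpha))+3\cdot8^{-|\alpha|}
\]
is a semimeasure above $\sigma$, and it is uniformly computable. By Lemma~\ref{lem:lower}, $\limsup_kS_{x\res k}(x\res k)/\mu(x\res k)=F_\pi(u)$.

Choose rationals $F_\pi(u)<b<b'<1$. Lemma~\ref{lem:restart} gives a $k$ such that $\Gamma=\Gamma_{x\res k}$ satisfies
\begin{equation}\label{eq:code}
P(x\res n,\Gamma(x\res n))\leq b\,\mu(x\res n)\qquad(n\geq k).
\end{equation}
Let $z=\bigcup_{n\geq k}\Gamma(x\res n)$. The map $\Gamma$ is computable and sends distinct strings of equal length to incompatible strings, so $x\lett z$.

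Apply Lemma~\ref{lem:restart} again, this time with the bound $b'$ and the family $S'_\sigma(\alpha)=P(\alpha,\Gamma(\sigma))$. (Let $S'_\sigma=0$ unless $\sigma\succeq x\res k$.) Its hypothesis follows from \eqref{eq:code}. We obtain $F_\pi(\Gamma(x\res n))\leq b'$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof that (4) implies (1) in Theorem~\ref{thm:main}]
Assume $T$ is not prompt at $x$. List, noneffectively, all computable measures $\pi_0,\pi_1,\ldots$ on $\mathcal X\times2^\omega$. We choose strings $u_0\prec u_1\prec\cdots$ and rationals $\varepsilon_j>0$ so that
\[
F_{\rho_i}(u_i)<1,\qquad\text{where }\rho_i=\sum_{j<i}\varepsilon_j\pi_j.
\]
Let $u_0$ be empty. Given $u_i$, take $\varepsilon_i$ so small that $F_{\rho_{i+1}}(u_i)<1$. Let $z\succ u_i$ be given by Lemma~\ref{lem:coding} for $\rho_{i+1}$. By Lemma~\ref{lem:gambler} there is $s_i$ with $Q^z(y\res s_i)>i\,\nu(y\res s_i)$. Let $u_{i+1}$ be a prefix of $z$, longer than both $s_i$ and $|u_i|$, with $F_{\rho_{i+1}}(u_{i+1})<1$. Finally let $w=\bigcup_iu_i$.

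Fix $j$. For each $i>j$ we have $F_{\pi_j}(u_i)<1/\varepsilon_j$. So there is $n_i\geq i$ such that the ratio $\pi_j/(\mu\times\lambda)$ is less than $1/\varepsilon_j$ on $[x\res n_i]\times[u_i]$. These rectangles shrink to $(x,w)$. As $j$ was arbitrary, Lemma~\ref{lem:rect}(2) shows $(x,w)\in\CR_{\mu\times\lambda}$.

On the other hand, $\Pi(\tau,v)=\int_{[v]}Q^z(\tau)\,d\lambda(z)$ is a computable measure, and
\[
\frac{\Pi(y\res s_i,w\res s_i)}{\nu(y\res s_i)\,2^{-s_i}}=\frac{Q^w(y\res s_i)}{\nu(y\res s_i)}>i.
\]
So $(y,w)\notin\CR_{\nu\times\lambda}$ by Lemma~\ref{lem:rect}(1).
\end{proof}

\begin{rem}
The measure $\Pi$ does not depend on $x$, so one betting strategy witnesses every failure of promptness. When $\mu=\nu=\lambda$, the proof can also be read in terms of uniform relativization. By the theorem of Miyabe and Rute \cite{MR}, $x$ is computably random uniformly relative to $w$, while $Q^w$ shows that $y$ is not.
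\end{rem}

\begin{rem}
Coding through two extensions on which a martingale stays small is the method of Merkle and Mihailovi\'c \cite{MM} for the Ku\v cera--G\'acs theorem. Bauwens \cite{Bau} used it for pairs, in his counterexample to van Lambalgen's theorem for computable randomness. Gamblers who win by guessing the program of a diagonal construction occur in the study of nonmonotonic betting, see Muchnik, Semenov and Uspensky \cite{MSU} and Bienvenu, H\"olzl, Kr\"aling and Merkle \cite{BHKM}. Passing to the joint measure follows \cite{Rute2}.
\end{rem}

\section{Computable randomness relative to an oracle}\label{sec:oracles}

Under ordinary relativization a test may be defined for some oracles and not for others. To deal with such tests I combine the last section with the perfect-tree method of Miller and Martin \cite{MiMa}. This uses more randomness of $x$.

\begin{thm}\label{thm:oracle}
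Let $x$ be computably random relative to $\emptyset''$. Then $T$ is prompt at $x$ if and only if $x\in\CR^A_\mu$ implies $y\in\CR^A_\nu$ for every oracle $A$.
\end{thm}

\begin{proof}
One direction is in Theorem~\ref{thm:main}. For the other, assume $T$ is not prompt at $x$. List all pairs of oracle programs $(g_e^B,\pi_e^B)$, where $g^B_e(\xi)$ is lower semicomputable jointly in $B$ and $\xi$. Let $E_e$ be the class of $B$ for which the second program computes a measure and the pair is a test for $\mu$ relative to $B$. The test inequality need only be checked on cylinders, so $E_e$ is $\Pi^0_2$.

A \emph{tree} will mean a total computable injection $\Theta\colon2^\omega\to2^\omega$. By compactness, $z\lett\Theta(z)$. A \emph{subtree} of $\Theta$ is a composition $\Theta\circ\Theta'$ with a tree $\Theta'$. An example is $\Theta_v(z)=\Theta(vz)$.

From $\Theta$ and $e$, the oracle $\emptyset''$ can find a subtree which \emph{decides} $E_e$, meaning that its range is contained in $E_e$ or disjoint from it. Indeed, write $\Theta^{-1}(E_e)=\bigcap_jV_j$ with $V_j$ uniformly $\Sigma^0_1$, and ask whether some $V_j$ misses some cylinder $[v]$. If so, use $\Theta_v$. If not, every $V_j$ is dense, and we can compute a tree $\Theta'$ which maps each cylinder of length $j$ into $V_j$.

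A \emph{condition} is a tree $\Theta$ together with a map $B\mapsto\rho^B$ into the measures on $\mathcal X$, computable on the range of $\Theta$, such that
\[
\limsup_n\frac{\rho_\Theta(x\res n)}{\mu(x\res n)}<1,\qquad\text{where }
\rho_\Theta(\sigma)=\int\rho^{\Theta(z)}(\sigma)\,d\lambda(z).
\]
Begin with the identity tree and $\rho=0$. At stage $e$, change the current condition in two steps.

First we decide $E_e$. For each $\sigma$, the computable function $z\mapsto\rho^{\Theta(z)}(\sigma)$ has mean $\rho_\Theta(\sigma)$. So we can compute a cylinder $[v_\sigma]$ on which it is less than $\rho_\Theta(\sigma)+8^{-|\sigma|}$. Use $\emptyset''$ to find a subtree $\Theta^\sigma$ of $\Theta_{v_\sigma}$ deciding $E_e$. The measures $S_\sigma=\rho_{\Theta^\sigma}$ are uniformly $\emptyset''$-computable, and $S_\sigma(\sigma)\leq\rho_\Theta(\sigma)+8^{-|\sigma|}$. By Lemmas~\ref{lem:lower} and \ref{lem:restart}, $(\Theta^\sigma,\rho)$ is a condition for some $\sigma\prec x$. Pass to it. If its range is contained in $E_e$, add $\varepsilon_e\pi_e^B$ to $\rho^B$. The average of $\pi^B_e$ over the tree is a computable measure, so we still have a condition if the rational $\varepsilon_e>0$ is small enough.

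Second we let the gambler win. Put $\pi(\sigma,v)=\int_{[v]}\rho^{\Theta(z)}(\sigma)\,d\lambda(z)$. Then $F_\pi(v)<1$ says exactly that $(\Theta_v,\rho)$ is a condition. Take $z$ from Lemma~\ref{lem:coding}, with $u$ empty. Since $x\lett\Theta(z)$, Lemma~\ref{lem:gambler} gives $s$ with $Q^{\Theta(z)}(y\res s)>e\,\nu(y\res s)$. Pass to a condition $(\Theta_v,\rho)$, where $v\prec z$ is so long that all members of the range of $\Theta_v$ share their first $\max(s,e)$ bits.

Let $A$ be the one point lying in all the ranges. The measure $Q^A$ shows that $y\notin\CR^A_\nu$. Suppose $x\notin\CR_\mu^A$. Then $A\in E_e$ and $g^A_e(x)=\infty$ for some $e$, and $\varepsilon_e\pi_e^B$ was added at stage $e$. By lower semicontinuity, $g_e^B>1/\varepsilon_e$ on $[x\res n]$ for all $B$ near $A$ and all large $n$. A sufficiently late condition therefore has $\rho_\Theta(x\res n)\geq\mu(x\res n)$ for all large $n$, which is impossible. Hence $x\in\CR^A_\mu$.
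\end{proof}

Up to null sets, then, preservation relative to all oracles says that the conditional probabilities are limits of computable ones in the total variation norm $\|\cdot\|$. No effectivity is required of the approximation.

\begin{cor}\label{cor:ae}
The following are equivalent.
\begin{enumerate}
\item For $\mu$-a.e.\ $x$, every oracle $A$ with $x\in\CR^A_\mu$ has $T(x)\in\CR^A_\nu$.
\item $T$ is prompt at $\mu$-a.e.\ point.
\item For each $\varepsilon>0$ there is a computable kernel $\kappa$ with $\|m-m_\kappa\|<\varepsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:oracle} shows that (1) and (2) are equivalent. Let $\varphi_\kappa$ be the density of the part of $m_\kappa$ which is absolutely continuous with respect to $m$. For a.e.\ $x$, the ratio $m_\kappa(x\res n,y\res n)/m(x\res n,y\res n)$ tends to $\varphi_\kappa(x,y)$. By Lemma~\ref{lem:rect}, for a.e.\ $x$ we have $(x,y)\in\CR_{m_\kappa}$ just when $\varphi_\kappa(x,y)>0$. So by Theorem~\ref{thm:main}, (2) says that the countably many sets $\{\varphi_\kappa>0\}$ cover $m$-almost everything. Since $m\{\varphi_\kappa=0\}\leq\|m-m_\kappa\|$, (3) implies (2).

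Assume (2). Averaging finitely many kernels gives a $\kappa$ with $m\{\varphi_\kappa=0\}<\varepsilon$. The part of $m$ singular to $m_\kappa$ then has mass less than $\varepsilon$. So there is a strictly positive rational step function $f$, constant on the rectangles of a finite partition, with $\|m-f\,m_\kappa\|<2\varepsilon$. Let $G(z)=\int f(\xi,z)\,d\kappa_z(\xi)$. Then $\kappa'_z=f(\cdot,z)\kappa_z/G(z)$ is a computable kernel. The second marginals of $f\,m_\kappa$ and $m$ are $G\nu$ and $\nu$, so
\[
\|f\,m_\kappa-m_{\kappa'}\|=\int|G-1|\,d\nu\leq\|f\,m_\kappa-m\|.
\]
Thus $\|m-m_{\kappa'}\|<4\varepsilon$.
\end{proof}

\section{Endomorphisms of Cantor space}\label{sec:plain}

Can the word ``stably'' be deleted from Corollary~\ref{cor:stable}? This section shows that it can for linear maps, but not in general. All maps here are total computable endomorphisms of $(2^\omega,\lambda)$. For these, $m$ takes exactly computable rational values, and $p_x$ is defined for every $x$.

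Without $w$, the gambler can still be told $x$ if $x$ is computable.

\begin{prop}\label{prop:computable}
If $T$ is prompt at no computable point of a cylinder $[\sigma_0]$, then there is a computably random $x\in[\sigma_0]$ such that $T(x)$ is not computably random.
\end{prop}

\begin{proof}
In Lemma~\ref{lem:gambler} take $\delta(\sigma,\tau)=2^{-|\tau|}m(\sigma,\tau)$ when this is positive, and $1$ otherwise. Then \eqref{eq:delta} holds at every point. Let $Q=Q^{0^\omega}$.

List the computable measures $\pi_j$ on $2^\omega$. Suppose $\sigma_i$ and $\rho_i=\sum_{j<i}\varepsilon_j\pi_j$ satisfy $\rho_i(\sigma_i)<\lambda(\sigma_i)$. Choose a rational $\varepsilon_i>0$ with $\rho_{i+1}(\sigma_i)<\lambda(\sigma_i)$. This strict inequality passes from any string to one of its two children, and such a child can be found by search. So there is a computable $z\succ\sigma_i$ along which it persists. As $z\lett0^\omega$, there is $s$ with $Q(T(z)\res s)>i\,2^{-s}$. Take $\sigma_i\prec\sigma_{i+1}\prec z$ with $\sigma_{i+1}$ long enough to determine $T(z)\res s$.

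Let $x=\bigcup_i\sigma_i$. Since $\pi_j(\sigma_i)/\lambda(\sigma_i)<1/\varepsilon_j$ for $i>j$, Lemma~\ref{lem:rect}(2) shows that $x$ is computably random. The measure $Q$ shows that $T(x)$ is not.
\end{proof}

\subsection{Linear maps}

Let $\ell_0,\ell_1,\ldots$ be a computable sequence of linearly independent forms over $\mathbb F_2$, each a sum of finitely many bits. Then $T(x)=(\ell_s(x))_s$ is an endomorphism, and every computable linear surjection of $2^\omega$ arises in this way.

\begin{thm}\label{thm:linear}
For such a map $T$, the following are equivalent.
\begin{enumerate}
\item $T$ preserves computable randomness.
\item $T$ stably preserves computable randomness.
\item The span $V$ of the forms $\ell_s$ is a computable set.
\end{enumerate}
In particular, for a computable injection $f$, the map $x\mapsto x\circ f$ preserves computable randomness if and only if the range of $f$ is computable.
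\end{thm}

\begin{proof}
Let $V_s$ be the span of the first $s$ forms and $E_n$ the span of the first $n$ coordinates. Then $m(x\res n,y\res s)=2^{-\dim(E_n+V_s)}$, so
\[
p_x(n,s)=2^{-n+\dim(E_n\cap V_s)}.
\]
Thus $L_h(x,N)$ is bounded just when $E_j\cap V_{h(j+1)}=E_j\cap V_{h(j)}$ for all large $j$. In that case, intersecting these equations with $E_n$ for $j\geq n$ gives $E_n\cap V=E_n\cap V_{h(n)}$ for all large $n$. So $V$ is computable. Conversely, if $V$ is computable we can compute a schedule with $E_n\cap V\subseteq V_{h(n)}$, and then $L_h=1$.

Hence $T$ is prompt everywhere if (3) holds, and nowhere otherwise. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:computable}.
\end{proof}

That some computable injections destroy computable randomness was shown in \cite{BHKM}.

\subsection{Reading bits out of order}

Fix a computable injection $f$ with noncomputable range. For a computable set $U$ of strings, define $y=T_U(x)$ one bit at a time. At step $s$, let $k$ be the number of $t<s$ with $y\res t\in U$, and put
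\[
y(s)=\begin{cases}x(2f(k))&\text{if }y\res s\in U,\\ x(2s+1)&\text{otherwise.}\end{cases}
\]
No position is read twice, so $T_U$ is an endomorphism. Let $\mathcal P_U$ be the class of sequences with infinitely many prefixes in $U$. Every $\Pi^0_2$ class has this form, uniformly in an index.

\begin{lem}\label{lem:scan}
$T_U$ is prompt at $x$ if and only if $T_U(x)\notin\mathcal P_U$.
\end{lem}

\begin{proof}
We have $p_x(n,s)=2^{-n+d}$, where $d$ is the number of positions below $n$ read in the first $s$ steps. So $\sup_N\log_2L_h(x,N)$ counts the steps $t$ which read a position below $n$, where $h(n)\leq t<h(n+1)$. If $y\notin\mathcal P_U$, there are finitely many such steps for $h(n)=n$.

If $y\in\mathcal P_U$, each position $2f(k)$ is read at some step $t\geq k$. Were the count finite, we would have $k<h(2f(k)+1)$ for all large $k$. The range of $f$ would then be computable.
\end{proof}

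\begin{thm}\label{thm:twins}
There are total computable endomorphisms $T_0,T_1$ of $(2^\omega,\lambda)$ with the following properties.
\begin{enumerate}
\item $T_0$ preserves computable randomness, but $T_0\times\id$ does not.
\item $T_1$ does not preserve computable randomness.
\item The array $(p_x(n,s))_{n,s}$ has the same distribution for both maps. It also takes the same set of values for both as $x$ ranges over $\CR_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U_0$ be a computable tree whose paths form a set of Martin-L\"of random sequences of positive measure. Suppose it has $N_s$ strings of length $s$. Let $U_1$ consist of the leftmost $N_s$ strings of each length $s$. This is a tree, since $N_{s+1}\leq2N_s$. Put $T_i=T_{U_i}$, and note that $\mathcal P_{U_i}$ is the set of paths of $U_i$.

(1) Let $x\in\CR_\lambda$. Either $T_0(x)\in\mathcal P_{U_0}$, so that it is Martin-L\"of random, or $T_0$ is prompt at $x$. In both cases $T_0(x)\in\CR_\lambda$. But promptness fails on a set of positive measure, so Corollary~\ref{cor:stable} shows that $T_0\times\id$ does not preserve computable randomness.

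(2) If $2^{-k}\leq\lambda(\mathcal P_{U_0})$, then $[0^k]\subseteq\mathcal P_{U_1}$. So $T_1$ is prompt nowhere on the nonempty clopen set $T_1^{-1}[0^k]$. Apply Proposition~\ref{prop:computable}.

(3) The positions read, and hence the array, are determined in the same way for both maps by the first $t\leq\infty$ at which the output leaves the tree. In both cases $t>s$ has probability $N_s2^{-s}$. Every value of $t$ which occurs has positive probability, and so occurs at a computably random point.
\end{proof}

The criterion in Corollary~\ref{cor:stable} quantifies over points. The last result shows that such a quantifier cannot be avoided.

\begin{thm}
The set of indices of total computable endomorphisms of $(2^\omega,\lambda)$ which preserve computable randomness is $\Pi^1_1$-complete. So is the set of indices of those which stably preserve it.
\end{thm}

\begin{proof}
Both sets are $\Pi^1_1$, since computable randomness is arithmetical. By the Ku\v cera--G\'acs theorem \cite[Section~8.3]{DH}, every function is computable from a Martin-L\"of random sequence. So with $\Phi^{0^e1z}=\Phi_e^z$, every element of $\mathbb N^\omega$ is $\Phi^y$ for some Martin-L\"of random $y$.

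Given a computable tree $R\subseteq\mathbb N^{<\omega}$, compute $U$ such that $\mathcal P_U$ is the class of $y$ for which $\Phi^y$ is total and is a path through $R$. View $T_U\times\id$ as an endomorphism of $2^\omega$ by interleaving. If $R$ is well-founded, then $T_U$ is prompt everywhere, so $T_U\times\id$ stably preserves computable randomness. Otherwise $\mathcal P_U$ contains a Martin-L\"of random $y$. Every computably random point has a computably random preimage under a morphism \cite[Section~3]{Rute2}, and $T_U$ is not prompt at any preimage of $y$. So $T_U\times\id$ does not preserve computable randomness. This reduces well-foundedness to both sets.
\end{proof}

Having computable conditional probabilities is an arithmetical property of the index. So some endomorphisms stably preserve computable randomness without having it.

\section{Further directions}\label{sec:further}

Theorem~\ref{thm:linear} suggests that symmetry may take the place of the extra coordinate. If a computable surjective homomorphism of computable compact groups preserves computable randomness for the Haar measures, must the Haar measure of its kernel be computable?

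The map $T_0$ of Theorem~\ref{thm:twins} is prompt on a set of positive measure, although that measure can be made as small as one likes. Is there a morphism which preserves computable randomness and is prompt at no computably random point?

\begin{thebibliography}{99}

\bibitem{Bau}
Bruno Bauwens.
Uniform van Lambalgen's theorem fails for computable randomness.
arXiv:1510.00554.

\bibitem{BHKM}
Laurent Bienvenu, Rupert H\"olzl, Thorsten Kr\"aling, and Wolfgang Merkle.
Separations of non-monotonic randomness notions.
{\em J. Logic Comput.}, 22(4):701--715, 2012.

\bibitem{BP}
Laurent Bienvenu and Christopher Porter.
Strong reductions in effective randomness.
{\em Theoret. Comput. Sci.}, 459:55--68, 2012.

\bibitem{BMN}
Vasco Brattka, Joseph~S. Miller, and Andr\'e Nies.
Randomness and differentiability.
{\em Trans. Amer. Math. Soc.}, 368(1):581--605, 2016.

\bibitem{DH}
Rodney~G. Downey and Denis~R. Hirschfeldt.
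{\em Algorithmic randomness and complexity}.
Springer, New York, 2010.

\bibitem{MM}
Wolfgang Merkle and Nenad Mihailovi\'c.
On the construction of effectively random sets.
{\em J. Symbolic Logic}, 69(3):862--878, 2004.

\bibitem{MiMa}
Webb Miller and D.~A. Martin.
The degrees of hyperimmune sets.
{\em Z. Math. Logik Grundlag. Math.}, 14:159--166, 1968.

\bibitem{MR}
Kenshi Miyabe and Jason Rute.
Van Lambalgen's theorem for uniformly relative Schnorr and computable randomness.
arXiv:1209.5478.

\bibitem{MSU}
Andrei~A. Muchnik, Alexei~L. Semenov, and Vladimir~A. Uspensky.
Mathematical metaphysics of randomness.
{\em Theoret. Comput. Sci.}, 207(2):263--317, 1998.

\bibitem{Pet}
Tomislav Petrovi\'c.
A universal pair of $1/2$-betting strategies.
{\em Inform. and Comput.}, 281, 2021.

\bibitem{Rute}
Jason Rute.
Computable randomness and betting for computable probability spaces.
arXiv:1203.5535.

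\bibitem{Rute2}
Jason Rute.
When does randomness come from randomness?
arXiv:1508.05082.

\end{thebibliography}

\end{document}
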